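# Large amplitude periodic motions of towed rigid wheels: existence, isolas and global stability

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the fully nonlinear model of a rigid wheel towed by an elastically supported, viscously damped king pin. Takács, Stépán and Hogan found isolated large amplitude periodic motions of this model by numerical continuation. We prove that every such wheel, at every towing speed, has a stable large amplitude periodic motion when the damping is small enough. This motion attracts all sufficiently large disturbances, and its amplitude is determined asymptotically. If the undamped wheel is not linearly unstable, the motion lies on a closed isola with respect to the towing speed. In the opposite direction, a Lyapunov function gives the exact boundary of global stability above an explicit speed, and an explicit damping that removes shimmy at all speeds.

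## 1 Introduction

A towed wheel may vibrate laterally even when its straight motion is linearly stable. One of the simplest models of this vibration, called shimmy, is a rigid wheel on a caster with an elastically supported king pin. Stépán studied its bifurcations and chaotic motions [1] and its energy flow [2]. Takács, Stépán and Hogan [3] calculated the Hopf bifurcation of the damped model. By numerical continuation for a shopping trolley wheel, they also discovered an isola of large amplitude periodic motions, which their analytical methods did not reach.

Later work has treated tyre contact effects [4], trailers [5] and vibration absorbers [6]. Isolas of periodically forced systems can be predicted from spectral submanifolds [7] or Melnikov functions [8]. For the autonomous model of [3], however, we know of no proof that the large motions or the isola exist, and of no criterion that excludes them.

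The paper is organized as follows. Section 2 recalls the model and transforms it, without approximation, into an oscillator with bounded feedback. Section 3 treats global stability (Theorem 1). Section 4 constructs the large periodic motion (Theorem 2), and Section 5 continues it to a closed isola (Theorem 3).

The results show that the danger found in [3] is common to all wheels described by the model. No choice of masses or caster length removes it at small damping, whereas an explicit amount of damping always does.

## 2 Mechanical model

We use the notation of [3]. The wheel has radius $R$, mass $m_w$ and moments of inertia $J_{wy}$ about its axle and $J_{wz}$ about the vertical. The caster has length $l$, mass $m_c$ and central moment of inertia $J_{cz}$. Its centre of gravity is at distance $l_c<l$ behind the king pin. The king pin is towed at speed $v>0$ and has lateral stiffness $k$ and damping $b$. Put

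$$J=J_{wz}+J_{cz}+m_c(l-l_c)^2,\qquad M=m_w+m_c+J_{wy}/R^2,\qquad S=m_c(l-l_c).$$

After collecting terms, Eqs. (1)–(3) of [3] for the caster angle $|\psi|<\pi/2$ and the king pin displacement $q$ read

$$
\begin{gathered}
(J+Ml^2\tan^2\psi)\cos\psi\,\psi_{tt}+Ml^2\frac{\sin\psi}{\cos^2\psi}\psi_t^2+v(S+Ml\tan^2\psi)\psi_t+l(kq+bq_t)=0,\\
q_t=v\tan\psi+l\psi_t/\cos\psi .
\end{gathered}\tag{1}
$$

With $\omega_n^2=kl^2/J$, the dimensionless parameters are

$$\nu=\frac{v}{l\omega_n},\quad \beta=\frac{b\omega_n}{k},\quad \sigma=\frac{Sl}{J},\quad \chi=\frac{Ml^2}{J},\quad \rho=\beta\nu=\frac{bv}{kl}.$$

In terms of [3], $\nu=V/L$, $\beta=2\zeta$ and $\sigma=\kappa L$. Since $S^2<m_cJ<MJ$, every wheel satisfies

$$0<\sigma<\sqrt\chi. \tag{2}$$

Let $s=\omega_nt$, $y=q/l$ and $\sinh x=\tan\psi$. A prime denotes $d/dx$. Define the even functions

$$m=\cos^2\psi+\chi\sin^2\psi,\quad n=m^{-1/2},\quad f=(m-\sigma)\cos\psi,\quad g=(\sigma+\chi\tan^2\psi)\cos\psi .$$

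Using $\psi_s=x_s\cos\psi$, Eq. (1) becomes

$$mx_{ss}+\tfrac12m'x_s^2+\nu gx_s+y+\beta y_s=0,\qquad y_s=x_s+\nu\sinh x .$$

We also need the odd functions

$$G=\nu\sqrt m\,\sinh x,\qquad r=\int_0^x nf\,dx,\qquad F=G-\nu r .$$

Their derivatives $G'=\nu n(g+f)$ and $F'=\nu ng$ both lie between positive multiples of $\nu\cosh x$.

Introduce the time $d\tau=n\,ds$, denote its derivative by a dot, and put $Y=\dot y$. Then

$$\ddot x=-\nu ng\,\dot x-y-\beta nY, \tag{3}$$

and hence

$$\dot x=Y-G(x),\qquad \dot y=Y,\qquad \dot Y=-y-\beta nY+\nu r'\dot x. \tag{4}$$

With $Q=Y-\nu r(x)$, an equivalent form is

$$\dot x=Q-F(x),\qquad \dot y=Q+\nu r(x),\qquad \dot Q=-y-\beta nY. \tag{5}$$

These systems are symmetric under a change of sign of all variables. The origin is stationary rolling.

The feedback $r$ is bounded. More precisely,

$$|r'|+|r-I\operatorname{sgn}x|\le Ce^{-|x|},\qquad |n'|\le Ce^{-2|x|},\qquad I=\int_0^{\pi/2}\frac{m-\sigma}{\sqrt m}\,d\psi . \tag{6}$$

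The sign of $I$ is decisive. The classical substitution $\tan\psi\mapsto1/(\sqrt\chi\tan\psi)$ preserves the measure $d\psi/\sqrt m$ and replaces $m$ by $\chi/m$. Therefore, by Eq. (2),

$$I=\int_0^{\pi/2}\Big(\frac{m+\chi/m}{2}-\sigma\Big)\frac{d\psi}{\sqrt m}\ \ge\ (\sqrt\chi-\sigma)\int_0^{\pi/2}\frac{d\psi}{\sqrt m}>0. \tag{7}$$

All solutions exist for all positive times. Indeed, $(y,Q)$ grows at most exponentially, and $|x|$ decreases whenever $|G|>|Y|$. Moreover, for $\beta>0$ and small $\eta>0$,

$$\frac{d}{d\tau}\Big(\frac{y^2+Q^2}{2}+\eta yQ\Big)=-(\beta n-\eta)Q^2-\eta\beta n\,yQ-\eta y^2+O(|y|+|Q|),$$

and the quadratic part is uniformly negative definite. Thus, for $\beta>0$, all solutions eventually remain in a bounded set. This set can be chosen uniformly for $\nu$ in a compact subinterval of $(0,\infty)$.

## 3 Stability analysis

Let $\beta>0$. The characteristic equation at the origin is

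$$\lambda^3+(\beta+\sigma\nu)\lambda^2+(1+\rho)\lambda+\nu=0 .$$

As in [3], stationary rolling is exponentially stable if $P_0>0$ and unstable if $P_0<0$, where

$$P_0=(\beta+\sigma\nu)(1+\rho)-\nu .$$

To obtain a global version of this criterion, consider

$$H=\tfrac12(y^2+Y^2)+U(x),\qquad U=\int_0^x(2\beta-\nu f)\,nG\,dx,$$

$$K=\tfrac12\dot x^2+xy-\tfrac12x^2+\rho(\cosh x-1).$$

Equations (3) and (4), together with $nG=\nu\sinh x$, give

$$\dot H=n(\nu f-\beta)\dot x^2-\beta nG^2,\qquad \dot K=-n(\nu g+\beta)\dot x^2+xG. \tag{8}$$

Hence $W=H+\rho K$ satisfies

$$\dot W=-nP\dot x^2-\rho\,G\,(\sinh x-x), \tag{9}$$

where

$$
\begin{aligned}
P&=\beta(1+\rho)+\nu(\rho g-f)\\
&=\beta(1+\rho)+\nu\big[(1+\rho)\sigma-1\big]\cos\psi+\nu\sin^2\psi\Big[\frac{\rho\chi}{\cos\psi}-(\chi-1)\cos\psi\Big].
\end{aligned}\tag{10}
$$

At $\psi=0$ this is exactly $P_0$. Completing squares yields

$$W=\tfrac12(y+\rho x)^2+\frac{1+\rho}{2}\Big(\dot x+\frac{G}{1+\rho}\Big)^2+\int_0^x\Big[\frac{\nu P\sinh x}{1+\rho}+\rho(1+\rho)(\sinh x-x)\Big]dx .$$

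Suppose that $P\ge0$ for all $\psi$. Then $W$ is positive definite and radially unbounded, and $\dot W\le0$, with equality only if $x=0$. The only solution remaining in $x=0$ is the origin. By LaSalle's invariance principle, the origin is globally asymptotically stable.

There are two useful cases in which $P\ge0$. First let $\rho\ge1-1/\chi$, so that the last term of Eq. (10) is nonnegative. The remaining terms are affine in $\cos\psi$, with end values $\beta(1+\rho)$ and $P_0$. Thus $P_0\ge0$ implies $P\ge0$.

Second, let the speed be arbitrary, and write $z_+=\max(z,0)$. Minimizing over $\rho\ge0$ shows that $\beta$ times the last term of Eq. (10) is at least

$$-\frac{(\chi-1)_+^2}{4\chi}\sin^2\psi\cos^3\psi\ \ge\ -\frac{(\chi-1)_+^2}{21\chi},$$

since $\max\sin^2\psi\cos^3\psi=\frac25(\frac35)^{3/2}<\frac4{21}$. With $\beta_1=(1-\sqrt\sigma)_+$ we also have

$$\beta_1^2(1+\rho)+\rho\big[(1+\rho)\sigma-1\big]\cos\psi\ge0 .$$

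This is clear at $\cos\psi=0$, and at $\cos\psi=1$ the left side is at least $\rho[(\beta_1+\sqrt\sigma)^2-1]\ge0$. Adding the two estimates gives part (iii) of the following theorem.

**Theorem 1.** *Let $\beta>0$.*

1. *(i) If $P\ge0$ for all $|\psi|<\pi/2$, stationary rolling is globally asymptotically stable.*
2. *(ii) If $bv/(kl)\ge1-1/\chi$, it is globally asymptotically stable if and only if $P_0\ge0$.*
3. *(iii) It is globally asymptotically stable at every towing speed if*

$$\beta^2\ge(1-\sqrt\sigma)_+^2+\frac{(\chi-1)_+^2}{21\chi}.$$

Since $\beta^2/\chi=b^2/(kM)$, the condition $b\ge\sqrt{kM/21}$ suffices whenever $\sigma\ge1$. The inequality $\sigma\ge1$ says that the undamped wheel is not linearly unstable. It is equivalent to $l\ge l_c+(J_{wz}+J_{cz})/(m_cl_c)$, which holds for the trolley data of [3] when $l\ge0.0461$ m.

## 4 Large amplitude periodic motion

Fix any wheel and a speed interval $0<\nu_1\le\nu\le\nu_2$. In this section, positive constants $c,C$ depend only on these data, and $\asymp$ means equality up to such factors. We study motions with large $a=\sqrt{y^2+Y^2}$. The symbol $o(1)$ denotes a quantity tending to zero uniformly as $a\to\infty$ and $\beta\to0$. No relation between $a$ and $\beta$ is assumed until Section 4.3.

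The mechanism is a delay. The caster turns over shortly after the king pin reverses, and because $I>0$ this feeds energy into the oscillation.

### 4.1 One half swing

We begin with two observations.

**(a)** By Eq. (5) and Gronwall's inequality, on any fixed time interval $(y,Y)$ differs by $o(a)$ from a harmonic oscillation of amplitude $a$ and frequency 1. This holds regardless of $x$.

**(b)** If $Y=\pm a(1+o(1))$ on an interval of length $a^{-1/2}$, then $G/Y=1+o(1)$ at its end. Indeed, $\dot G=G'(Y-G)$ and $G'\asymp1+|G|$. So for fixed $\eta>0$, $G$ comes within $\eta a$ of $\pm a$ in time $O(\ln a/a)$ from any initial value, and stays there.

Consequently, every solution of large amplitude reaches the section

$$\Sigma=\{\,y=0,\quad Y=-a<0,\quad u:=G(x)/Y\in[\tfrac12,2]\,\},$$

with its amplitude changed by a factor $1+o(1)$.

Start on $\Sigma$. After a time $\pi+o(1)$ the solution returns to $y=0$, with $Y=a_1=a(1+o(1))$ and $u=u_1=1+o(1)$. Reflection in the origin defines a map $\Phi(a,u)=(a_1,u_1)$ into $\Sigma$.

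Since $r'G$ is bounded, $\dot Y=-y+O(|Y|+1)$. Thus $Y$ vanishes exactly once during the half swing. We take that instant as $\tau=0$, so that the half swing occupies $[\tau_-,\tau_+]$ with $\tau_\pm=\pm\pi/2+o(1)$. Then

$$c_1\le\frac{Y}{a\tau}\le C,\qquad |\dot Y|\le Ca,\qquad Y=a\tau(1+o(1))\ \text{ for }\tau=o(1). \tag{11}$$

Two short time scales occur:

$$\varepsilon=a^{-1/2},\qquad \delta=\sqrt{\ln a/a}.$$

*Before the turn.* For $\tau\le0$, the quantity $w=-G$ satisfies $\dot w=G'(|Y|-w)$. For small $c_2$ it cannot cross the line $w=c_2a|\tau|$ downwards, since $\dot w>0$ there. For large $C_2$ and $\tau\le-\varepsilon$ it cannot cross $w=C_2a|\tau|$ upwards, since there

$$\dot w\le-cC_2(C_2-C)a^2\tau^2<-C_2a .$$

Hence $w\asymp a|\tau|$ on $[\tau_-,-\varepsilon]$. On $[-\varepsilon,\varepsilon]$ we have $Y=O(\sqrt a)$, so $G$ and $\dot x$ are $O(\sqrt a)$ as well. It follows that $x=-\frac12\ln a+O(1)$ on this interval.

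*The turn.* For $\tau\ge\varepsilon$ and as long as $x\le0$, we have $\dot x\ge Y\ge c_1a\tau$. Therefore

$$\cosh x\le C\sqrt a\,e^{-c_1a\tau^2/2}. \tag{12}$$

In particular $\int|G|\,d\tau=O(1)$, and

$$x=-\tfrac12\ln a+\int_0^\tau Y\,d\tau+O(1).$$

By Eq. (11), $x$ vanishes at a time $\tau_1=\delta(1+o(1))$.

Let $\tau_2$ be the first later time at which $G=c_1a\tau/2$. Until then $\dot x\ge c_1a\tau/2$. Also $x\le\ln a+C$, because $|G|\le2a$ throughout the half swing. Hence $\tau_2\asymp\delta$.

*After the turn.* On the line $G=c_1a\tau/2$, with $\tau\ge\tau_2$, we have $\dot G\ge ca^2\tau^2>c_1a/2$. So $G$ stays above this line up to $\tau_+$.

Call $[\varepsilon,\tau_2]$ the inner interval, and call the two remaining intervals outer. We have shown that

$$e^{|x|}\ge ca(|\tau|+\varepsilon)\ \text{ on the outer intervals},\qquad \dot x\ge ca\tau\ \text{ on the inner interval}. \tag{13}$$

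Since $a\delta^2\to\infty$, each fixed value of $x$ is passed with

$$\tau=\delta(1+o(1)),\qquad Y=a\delta(1+o(1)),\qquad \dot x=a\delta(1+o(1)). \tag{14}$$

### 4.2 Energy balance

Put $h=a^2/2$ and $h_1=a_1^2/2$. By Eq. (4),

$$h_1-h=\nu\int Y\,dr-\beta\int nY^2\,d\tau .$$

On the outer intervals $n=\chi^{-1/2}+o(1)$, so the last integral is $(1+o(1))\pi a^2/(2\sqrt\chi)$.

In the first integral, integrate by parts on the outer intervals, using the primitive $r-I\operatorname{sgn}x$. By Eqs. (6), (11) and (13), they contribute $O(\ln a)$. On the inner interval, take $x$ as the variable of integration. There $Y/(a\delta)$ is bounded and tends to 1 for each $x$, so dominated convergence gives $a\delta(2I+o(1))$. Thus

$$h_1-h=(2\nu I+o(1))\sqrt{a\ln a}-\Big(\frac{\pi}{2\sqrt\chi}+o(1)\Big)\beta a^2. \tag{15}$$

For small $\beta>0$, the two leading terms balance at the large root $a=A$ of

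$$\frac{A^{3/2}}{\sqrt{\ln A}}=\frac{4\nu I\sqrt\chi}{\pi\beta}. \tag{16}$$

We can therefore choose $a_0$, independent of $\beta$, such that for all small $\beta>0$:

- $h_1\ge h+1$ when $a_0\le a\le3A/4$;
- $h_1\le h-1$ when $a\ge3A/2$;
- $3/4\le a_1/a\le4/3$ when $a\ge a_0$.

It follows that $\Phi$ maps the rectangle

$$\mathcal R=\{A/2\le a\le2A,\ \tfrac12\le u\le2\}$$

into itself, and that every orbit of $\Phi$ starting with $a\ge a_0$ enters $\mathcal R$.

### 4.3 Uniqueness and stability

We show that $\Phi$ is a contraction of $\mathcal R$, in the coordinates $(h,u)$, for the norm

$$\max\big(|dh|,\ A^{7/4}|du|\big).$$

On $\mathcal R$ we have $\beta\asymp\delta/a=a^{-3/2}\sqrt{\ln a}$. Errors of order $a^{-3/2}$ are therefore $o(\beta)$.

We use the second compound of the variational equation, in the manner of Muldowney [9]. Let $(\xi_1,\xi_2,\xi_3)$ be a variation of $(x,y,Q)$, and put

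$$\Omega_1=\xi_2\dot Q-\xi_3\dot y,\qquad \Omega_2=\xi_1\dot Q-\xi_3\dot x,\qquad \Omega_3=\xi_1\dot y-\xi_2\dot x .$$

With $p=\beta(n'Y+\nu nr')$, Eq. (5) gives

$$
\begin{aligned}
\dot\Omega_1&=-\beta n\Omega_1+\nu r'\Omega_2+p\,\Omega_3,\\
\dot\Omega_2&=-(F'+\beta n)\Omega_2-\Omega_3,\\
\dot\Omega_3&=-F'\Omega_3+\Omega_2-\Omega_1 .
\end{aligned}\tag{17}
$$

Adding a multiple of the vector field to $\xi$ leaves the $\Omega_i$ unchanged. At either end of the half swing we may thus take $\xi_2=0$, which gives

$$dh=-\Omega_1+\nu r'\Omega_3,\qquad du=\frac{G'\Omega_3-u\,dh}{Y^2},\qquad \Omega_2=\frac{\Omega_3\dot Q+\Omega_1\dot x}{Y}. \tag{18}$$

At the ends, $G'\asymp a$ and $r'=O(1/a)$.

Take an initial variation of norm 1. Write $\Omega_0=\Omega_1(\tau_-)$ and $Z=(\Omega_2^2+\Omega_3^2)^{1/2}$. By Eq. (18),

$$\Omega_0=-dh+O(a^{-7/4}),\qquad Z(\tau_-)=O(1).$$

As long as $|\Omega_1|\le2$, Eq. (17) implies $\dot Z\le-F'Z+2$. Here $F'>0$ everywhere, and $F'\ge ca(|\tau|+\varepsilon)$ on the outer intervals. Integration gives

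$$
Z\le C\begin{cases}
e^{-ca(\tau-\tau_-)}+\dfrac1{a(|\tau|+\varepsilon)},&\tau_-\le\tau\le\varepsilon,\\[6pt]
\tau,&\varepsilon\le\tau\le\tau_2,\\[2pt]
\delta e^{-ca\delta(\tau-\tau_2)}+\dfrac1{a\tau},&\tau_2\le\tau\le\tau_+ .
\end{cases}\tag{19}
$$

Inserting the first bound into the equation for $\Omega_2$ gives $\Omega_2(\varepsilon)=O(\varepsilon^2)$. The second bound then gives $|\Omega_2|\le C\tau^2$ on the inner interval.

We can now estimate the change of $\Omega_1$.

- On the outer intervals, $\nu|r'|+|p|\le Ce^{-|x|}$. By Eqs. (13) and (19), the last two terms of $\dot\Omega_1$ contribute $O(a^{-3/2})=o(\beta)$.
- On the inner interval, $|p|\le C\beta a\delta$. The term $p\,\Omega_3$ contributes $O(\beta a\delta^3)=o(\beta)$.
- The remaining inner contribution is $\nu\int r'\,(\Omega_2/\dot x)\,dx$, where $|\Omega_2/\dot x|\le C\delta/a$.

Thus $\Omega_1=\Omega_0+O(\beta)$. In particular, the assumption $|\Omega_1|\le2$ holds throughout.

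It remains to evaluate the last integral. Fix a value of $x$ and a small $\eta>0$. Between the time $\eta\delta$ and the passage through $x$, the integral of $F'$ is $o(1)$. This follows from Eq. (12) before $\tau_1$, and from the boundedness of $F'$ afterwards. Integrating Eq. (17) over this interval and then letting $\eta\to0$, we find at the passage

$$\Omega_3=-\delta(\Omega_0+o(1)),\qquad \Omega_2=\tfrac12\delta^2(\Omega_0+o(1)).$$

Equation (14) and dominated convergence now give

$$\Omega_1(\tau_+)=\Big(1-\frac{\pi\beta}{\sqrt\chi}+\frac{\nu I\delta}{a}\Big)\Omega_0+o(\beta).$$

By Eq. (16), $\nu I\delta/a\le(2^{-1/2}+o(1))\pi\beta/\sqrt\chi$ on $\mathcal R$. Since $Z(\tau_+)=O(1/a)$, Eq. (18) yields

$$|dh_1|\le1-c\beta,\qquad A^{7/4}|du_1|=O(A^{-1/4}).$$

So $\Phi$ is a contraction of the convex set $\mathcal R$. Its unique fixed point corresponds to a symmetric periodic motion, and Eq. (15) forces $a/A\to1$ at this point. Solving Eq. (16) asymptotically, and using $\sqrt\chi/\omega_n=\sqrt{M/k}$, we obtain the main result.

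**Theorem 2.** *For every wheel and every interval $[\nu_1,\nu_2]\subset(0,\infty)$ there are $a_*,\beta_0>0$ with the following property. For $0<\beta<\beta_0$ and $\nu\in[\nu_1,\nu_2]$, Eq. (1) has an exponentially orbitally stable periodic motion $\Gamma_\nu$. It attracts every solution that satisfies $y^2+Y^2\ge a_*^2$ at some instant. As $\beta\to0$, its period tends to $2\pi\sqrt{M/k}$, and*

$$\frac{\max|q|}{l}=(1+o(1))\left(\frac{32\,\chi I^2\nu^2}{3\pi^2\beta^2}\,\ln\frac1\beta\right)^{1/3}. \tag{20}$$

The threshold $a_*$ does not depend on $\beta$. A disturbance of fixed size therefore triggers a vibration that becomes arbitrarily large as the damping decreases. For $\beta=0$, Eq. (15) shows that the same disturbances produce unbounded oscillations.

## 5 Analytic continuation

Let $\sigma\ge1$. Then $\chi>1$ by Eq. (2), and $P_0>0$ for all $\nu,\beta>0$, so there is no Hopf point at any speed. We fix a small $\beta>0$ and continue $\Gamma_\nu$ in $\nu$.

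Since $P\ge\beta-\nu\chi$, parts (i) and (ii) of Theorem 1 confine all periodic motions to

$$\beta/\chi<\nu<1/\beta. \tag{21}$$

By Section 2 they lie in a bounded set. They also avoid a fixed neighbourhood of the origin, which is exponentially stable uniformly on the closure of this range. To close the branch, we must still control their shape and period. Constants in this section depend only on $\chi$ and $\sigma$.

### 5.1 Periodic motions avoid the line $y=Y=0$

Consider a solution through $y=Y=0$, $x=x_1$. By symmetry we may take $x_1>0$.

Suppose first that $\nu f\le\beta$ on $[0,x_1]$. By Eq. (8), $H$ drops at once below $U(x_1)$, and it does not increase while $|x|\le x_1$. Initially $x$ decreases, and a return to $|x|=x_1$ would require $H\ge U(x_1)$. So the solution is not periodic.

Otherwise $\nu f(x_0)>\beta$ for some $x_0\in[0,x_1]$. Since $m$ increases for $x>0$, we have $f>0$ on $[x_1,\infty)$. Follow the solution backwards in time. While $|Y|\le G/2$, we have $\dot x\le-G/2$, so $x$ increases and can serve as the independent variable. We show that $|Y|<G/2$ persists, which again excludes periodicity.

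*Case $\nu>2\beta$.* We have

$$g-f=2\sigma\cos\psi-\cos^3\psi+\chi\frac{\sin^4\psi}{\cos\psi}\ge\frac1{\cos\psi}\ge1 .$$

Hence $E=(y^2+Y^2)/2$ satisfies

$$\frac{dE}{dx}=\nu nfY+\frac{\beta nY^2}{|\dot x|}\le\frac{nG}{2}(\nu f+\beta)<\frac{\nu nG}{4}(g+f)=\Big(\frac{G^2}{8}\Big)' .$$

As $E=0$ initially, $E<G^2/8$ persists.

*Case $\nu\le2\beta$.* Now $\frac12<f(x_0)\le\chi x_0^2$, so $x_1\ge(2\chi)^{-1/2}$. Put $\hat y=y+\nu^2f\sinh x$, so that $\dot Y=-\hat y+n(\nu f-\beta)Y$. Since $\beta<\chi\nu$, the quantity $\hat a=(\hat y^2+Y^2)^{1/2}$ satisfies

$$\Big|\frac{d\hat a}{dx}\Big|\le\nu^2\,|(f\sinh x)'|+\frac{C\hat a}{\sinh x},\qquad \hat a(x_1)\le C\nu^2 .$$

The function $f\sinh x=(m-\sigma)\tanh x$ has bounded variation, so Gronwall's inequality gives $\hat a\le C\nu^2$. On the other hand $G\ge c\nu$. Thus $|Y|<G/2$ when $\beta$ is small.

### 5.2 Compactness of the branch

Call a periodic solution $X=(x,y,Y)$ *simple* if, for some $T>0$,

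$$X(T)=-X(0),\qquad y(0)=0,\qquad y>0\ \text{ on }(0,T).$$

The motions $\Gamma_\nu$ are simple. Let $\mathcal Z$ be the set of points $(\nu,T,x(0),Y(0))$ belonging to simple solutions. By Section 5.1 their zeros of $y$ are transversal. Near each of its points, $\mathcal Z$ is therefore the full zero set of the analytic map $X(T)+X(0)$ from $\mathbb R^4$ to $\mathbb R^3$.

We claim that $T$ is bounded on $\mathcal Z$. Otherwise, shifting time by $T/2$ and passing to a limit gives a bounded solution on the whole time axis which has $y\ge0$ and stays away from the origin. By Eq. (5),

$$\dot y=Q+O(\nu),\qquad \dot Q=-y+O(\beta)(|Q|+\nu).$$

If $(y^2+Q^2)^{1/2}$ ever exceeded a large multiple of $\nu$, then $y$ would become negative within one turn. Hence $|y|+|Y|\le C\nu$ at all times. Equation (3), in which $ng\ge c$, then gives $|\dot x|\le C$. For small $\beta$ it follows that

$$\frac{d}{d\tau}(Q+\beta ny)=-y(1-\beta n'\dot x)\le-\frac y2 .$$

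Thus $y$ is integrable, and the limit set of the solution lies in $y=Y=0$. There $\dot x=-G(x)$, whose only solution bounded on the whole time axis is $x=0$. The solution therefore tends to the origin, a contradiction.

Next, $T$ is bounded away from zero, because $X(0)$ is. A limit of simple solutions is consequently a nontrivial periodic solution with $y\ge0$ on $[0,T]$. An interior zero of $y$ would have $Y=0$, which Section 5.1 excludes. Hence $\mathcal Z$ is compact.

### 5.3 The isola

We apply the continuation argument of Dancer [10] and Buffoni and Toland [11]. Let $\mathcal Z_0\subset\mathcal Z$ be the set where the Jacobian of $X(T)+X(0)$ with respect to $(T,x(0),Y(0))$ is nonzero. By Section 4.3 and the implicit function theorem, the motions $\Gamma_\nu$ form an arc in $\mathcal Z_0$.

We use the standard structure of real analytic curves [11]. Since $\mathcal Z$ is compact, $\mathcal Z_0$ consists of finitely many arcs. Each end of an arc is the image of $t>0$ under an injective analytic map defined near $t=0$.

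By the identity theorem, small $t<0$ parametrizes another end of an arc of $\mathcal Z_0$. This pairs the ends, so the arcs join into closed curves, each arc being used once. One of these curves contains the motions $\Gamma_\nu$. Its remaining part leads from $\nu_2$ back to $\nu_1$, and so carries a second motion at each intermediate speed.

Finally, consider the connected component of $\mathcal Z$ containing this curve. It is open and closed in $\mathcal Z$. Its points are fixed points of the half swing map of the plane $y=0$. By homotopy invariance, their total fixed point index is independent of $\nu$, and by Eq. (21) it is zero. An asymptotically stable fixed point is isolated and has index $+1$ [12]. Hence the motions in a nonempty slice of the component cannot all be asymptotically stable.

**Theorem 3.** *Let $\sigma\ge1$ and $0<\nu_1<\nu_2$. For all sufficiently small $\beta>0$, stationary rolling is exponentially stable at every towing speed, and the motions $\Gamma_\nu$, $\nu\in[\nu_1,\nu_2]$, lie on a closed continuous curve of periodic motions. This isola lies in the speed range (21) and has positive distance from stationary rolling.*

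*For each $\nu\in(\nu_1,\nu_2)$ the curve carries at least two distinct motions. At each such speed, its connected component contains a motion that is not asymptotically stable, and that motion stays in $y^2+Y^2<a_*^2$.*

## 6 Conclusions

The large amplitude shimmy observed numerically in [3] occurs for every wheel described by the model. Its cause is the inertia inequality $S^2<MJ$, which makes each delayed turn of the caster supply energy. At small damping the large motion is unique and stable, and its amplitude is given by Eq. (20). Lengthening the caster until $\sigma\ge1$ removes the Hopf bifurcation, but leaves this motion on an isola. For such wheels, the damping $b\ge\sqrt{kM/21}$ makes stationary rolling globally stable at all speeds.

Theorems 2 and 3 concern small damping and give no numerical value for $\beta_0$. In particular, they do not locate the isola birth computed in [3]. Below the speed in Theorem 1(ii), the condition $P\ge0$ is only shown to be sufficient. As in [3], the wheel is assumed to roll without sliding. On $\Gamma_\nu$ the caster angle approaches $\pm\pi/2$ as $\beta\to0$, so finite friction will limit the range of Eq. (20) in practice.
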